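\documentclass[10pt]{article}
\usepackage{theorem}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theorembodyfont{\rmfamily}
\newtheorem{remark}{Remark}

\newenvironment{definition}
{\smallskip\noindent{\bf Definition\/}:}{\smallskip\par}
\newenvironment{proof}
{\noindent{\em Proof\/}.}{{ $\Box$}\smallskip\par}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{Fuchsian singularities, extremal elliptic K3 surfaces,\\ and strange duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Arnold's strange duality is the mirror symmetry of the K3 surfaces attached to 14 Fuchsian
singularities. We classify the signatures of all pairs of Fuchsian singularities related in this way.
The Dolgachev numbers of the two partners are given by the singular fibres of one extremal elliptic
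K3 surface, and their genera by two orthogonal vectors in its transcendental plane. The number of
dual pairs of discriminant at most $x$ has order of magnitude $x/\sqrt{\log x}$, and each of
Arnold's pairs begins an infinite series. In genus zero there are exactly 18 dual pairs, ten of which
are Arnold's. As an application we answer a question of W.~Ebeling on the realization of mirror
families by singularities.
\end{abstract}

\section*{Introduction}
The 14 exceptional unimodal singularities form ten pairs in which the Dolgachev numbers of one
member are the Gabrielov numbers of the other. In each pair the six numbers add up to 24. This is
the strange duality of V.~I.~Arnold \cite{Ar}. H.~Pinkham \cite{P1}, I.~Dolgachev, and
V.~V.~Nikulin explained it by means of orthogonal sublattices of the K3 lattice, and this became
the model for the mirror symmetry of K3 surfaces (see \cite{D,N}). It is related to a duality of
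weight systems due to M.~Kobayashi \cite{Ko} and to a duality of characteristic polynomials due to
K.~Saito \cite{S}.

The 14 singularities are Fuchsian: their coordinate rings are rings of automorphic forms. The
Milnor fibre of any smoothing of negative weight of a Fuchsian singularity is an open subset of a
K3 surface \cite{P2}. Hence the duality makes sense for Fuchsian singularities of arbitrary
signature $\{g;\alpha_1,\ldots,\alpha_r\}$. W.~Ebeling and C.~T.~C.~Wall \cite{EW} found a related
correspondence for complete intersections with $g=0$ and $r\le 4$. Ebeling \cite{E1,E2} asked
whether the mirror families of the other Fuchsian singularities are realized by singularities.
Using the tables of S.-M.~Belcastro \cite{Be}, he found partners in a weaker sense for seven
hypersurface singularities \cite{E2}.

Here we determine all dual pairs. We attach to such a pair an extremal elliptic K3 surface, that
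is, one of Picard number 20 with finite Mordell-Weil group. These surfaces were classified by
R.~Miranda and U.~Persson \cite{MP} in the semistable case and by I.~Shimada and D.-Q.~Zhang
\cite{SZ} in general. We show that the numbers $\alpha_i$ of both partners are read off from the
singular fibres. This leaves finitely many possibilities. For each of them the dual pairs are
parametrized by the primitive vectors of a binary lattice which satisfy a congruence. Every
possibility which occurs at all occurs for infinitely many genera.

The passage from root lattices of rank 18 to elliptic surfaces is the usual one (cf.\ \cite{SZ}).
For Arnold's ten pairs there is a topological precursor: N.~Kasuya, H.~Kodama, Y.~Mitsumatsu, and
A.~Mori \cite{KKMM} glue the Milnor fibres of the two corresponding cusp singularities to a K3
surface with a fibration of genus one.

We then list the pairs of genus zero. Fibres of type $I_k^\ast$ give rise to eight pairs besides
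those of Arnold.

Finally we turn to Ebeling's question. Exactly 17 of the 31 Fuchsian hypersurface singularities
have a Fuchsian dual. For fixed $\alpha_1,\ldots,\alpha_r$ and almost all $g$ the answer is
negative, even with a much weaker notion of realization. In \cite{E1} the question is also posed
for a certain Coxeter element. We treat this part of it only in one example.

\section{Duality of signatures}
A {\em signature} is a tuple $\sigma=\{g;\alpha_1,\ldots,\alpha_r\}$ of integers with $g\ge 0$,
$r \ge 0$, $\alpha_i\ge2$, and
$$\chi:=2g-2+\sum_{i=1}^r\Bigl(1-\frac1{\alpha_i}\Bigr)>0 .$$
The $\alpha_i$ are the Dolgachev numbers; we call them the {\em orders} for short. We put
$$n:=\sum_{i=1}^r(\alpha_i-1),\qquad A:=\prod_{i=1}^r\alpha_i,\qquad \Delta:=A\chi .$$
For a second signature $\sigma^\ast$ all symbols get an asterisk. A {\em Fuchsian singularity} of
signature $\sigma$ is the vertex of the cone with coordinate ring
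\begin{equation}\label{ring}
\bigoplus_{k\ge0}H^0\Bigl(C,\ kK_C+\sum_i\lfloor k(1-1/\alpha_i)\rfloor\,p_i\Bigr),
\end{equation}
where $p_1,\ldots,p_r$ are distinct points of a smooth projective curve $C$ of genus $g$.

A {\em root} of a lattice is a vector of square $-2$. Let $S=S(\sigma)$ be the lattice with basis
$c$, $e_{i,k}$ ($1\le i\le r$, $1\le k<\alpha_i$), where
$$c^2=2g-2,\qquad e_{i,k}^2=-2,\qquad c\cdot e_{i,1}=e_{i,k}\cdot e_{i,k+1}=1$$
and all other products vanish. The {\em chain} $e_{i,1},\ldots,e_{i,\alpha_i-1}$ spans a root
lattice $R_i$ of type $A_{\alpha_i-1}$. Put
$$R:=\bigoplus_iR_i,\qquad w:=\sum_{i,k}\Bigl(1-\frac k{\alpha_i}\Bigr)e_{i,k},\qquad \eta:=c+w .$$
Then $\eta$ is orthogonal to $R$ and $\eta^2=\eta\cdot c=\chi$. Hence $S$ is an even lattice of
type $(1,n)$ and $|\det S|=\Delta$. We call $\Delta$ the {\em discriminant} of $\sigma$.

The Milnor fibre $F$ of a smoothing of negative weight is the complement, in a K3 surface $Y$, of
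a configuration $D$ of smooth curves with intersection lattice $S$ (see \cite[6.13]{P2},
\cite[Sect.~4]{E1}). Let $M$ be the primitive hull of $S$ in $H_2(Y)$. Since $F$ is affine, the only
curves orthogonal to $\eta$ are those of the chains. Therefore
\begin{equation}\label{noroots}
\mbox{every root of $M$ orthogonal to $\eta$ lies in $R$.}
\end{equation}
There is an exact sequence
\begin{equation}\label{seq}
0\to H^1(D)\to H_2(F)\to H_2(Y)\to S^\vee\to H_1(F)\to0 .
\end{equation}
Thus $M=S$ if and only if $H_1(F)=0$. This holds for all complete intersections.

Let $U$ be the unimodular hyperbolic plane and $L$ the even unimodular lattice of type $(2,18)$, so
that $H_2(Y)\cong U\oplus L$. The families of $M$-polarized and $M^\ast$-polarized K3 surfaces are
mirror symmetric if $M$ and $M^\ast$ are orthogonal complements of each other in $L$ \cite{D}.

\begin{definition}
The signatures $\sigma$ and $\sigma^\ast$ are {\em dual} if $S$ and $S^\ast$ can be embedded in $L$
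as orthogonal complements of each other.

They are {\em weakly dual} if this is possible for even overlattices $M\supset S$ and
$M^\ast\supset S^\ast$ of finite index which both satisfy (\ref{noroots}).
\end{definition}

In both cases $n+n^\ast=18$, and dual signatures have the same discriminant. Arnold's ten pairs are
dual \cite{P1,D}. We first show that every dual pair comes from singularities.

\begin{proposition}\label{Prop1}
Let $\sigma$ and $\sigma^\ast$ be dual. Then there is a Fuchsian singularity of signature $\sigma$
with a smoothing such that $H_1(F)=0$, the radical of $H_2(F)$ has rank $2g$, and
$$H_2(F)/{\rm rad}\cong U\oplus S(\sigma^\ast).$$
The same holds with $\sigma$ and $\sigma^\ast$ interchanged.
\end{proposition}

\begin{proof}
For the facts on K3 surfaces used here see \cite{H}. By the surjectivity of the period map there
is a K3 surface $Y$ with Picard lattice $S\subset U\oplus L$. After a change of sign and reflections
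in roots, $\eta$ is nef. The irreducible curves orthogonal to $\eta$ then form a root basis of $R$.
Applying the Weyl group of $R$, we may assume that they are the $e_{i,k}$.

The class $c$ is effective, since $c^2\ge-2$ and $\eta\cdot c>0$. We have $\eta\cdot S=\chi\ZZ$ and
$\eta\cdot c=\chi$. Hence $c=\Gamma+E$, where $\Gamma$ is an irreducible curve and $E\ge0$ is
supported on the chains. If $E\ne0$, then $\Gamma\cdot E=c\cdot E-E^2\ge2$, and so
$c\cdot\Gamma=\Gamma^2+\Gamma\cdot E\ge0$. In this case $c$ is nef.

If $g=0$, it follows that $E=0$, and $c$ is the class of a smooth rational curve. If $g\ge1$, then
$c$ is nef whether or not $E=0$. By Saint-Donat's theorem, a primitive nef class contains a smooth
irreducible curve unless it is the sum of a $(-2)$-curve and at least twice an elliptic curve. The
latter would give $\eta\cdot c\ge2\chi$. So in all cases $c$ is the class of a smooth curve $C$ of
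genus $g$.

Contract the chains. The image $\overline C$ of $C$ on the resulting surface $\overline Y$ is ample,
with pull-back $\eta$. Let $t$ be the element of degree one defining $\overline C$ in
$${\cal R}:=\bigoplus_{k \ge 0}H^0(\overline Y,k\overline C).$$
By adjunction and the vanishing of $H^1(\overline Y,k\overline C)$, the ring ${\cal R}/(t)$ is the
ring (\ref{ring}). Thus $t$ defines a smoothing with Milnor fibre
$\overline Y\setminus\overline C$; this is the construction of \cite{P2,Lo}. The claim now follows
from (\ref{seq}).
\end{proof}

Let $q:S^\vee/S\to\QQ/2\ZZ$ be the discriminant form. By \cite[\S1.6]{N}, two signatures are dual
if and only if $n+n^\ast=18$ and $q^\ast\cong-q$.

\begin{lemma}\label{Lemma1}
If $r\ge1$, then $S^\vee/S$ is generated by vectors $v_1,\ldots,v_r$ with
$$v_i\cdot v_j=\frac1{\alpha_i\alpha_j\chi}-\delta_{ij}\Bigl(1-\frac1{\alpha_i}\Bigr).$$
\end{lemma}

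\begin{proof}
The member of the dual basis which belongs to the last root of the $i$-th chain is
$$v_i=\frac{\eta}{\alpha_i\chi}-\sum_k\frac k{\alpha_i}e_{i,k}.$$
This gives the products. Write the roots of a chain in terms of the dual basis, starting with the
last one. These relations show successively that the other members belonging to the chain, and the
one belonging to $c$, are multiples of $v_i$ modulo $S$.
\end{proof}

\begin{proposition}\label{Prop2}
Let $n+n^\ast=18$.

{\rm (i)} If $\Delta=\Delta^\ast$ is an odd prime or twice an odd prime, then $\sigma$ and
$\sigma^\ast$ are dual.

{\rm (ii)} Suppose that the orders of each signature are pairwise coprime. If
$\Delta=\Delta^\ast$ for some choice of the genera, then the signatures are dual for some choice of
the genera.
\end{proposition}

\begin{proof}
(i) The forms $q$ and $-q^\ast$ have the same signature modulo 8, since $(1-n)+(1-n^\ast)=-16$. There
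are two forms on $\ZZ/p$ for an odd prime $p$, and their signatures differ by 4. There are two forms
on $\ZZ/2$, with signatures $\pm1$. So a form on $\ZZ/p$ or $\ZZ/2p$ is determined by its signature.

(ii) We have $\Delta=(2g-2)A+\sum_i(\alpha_i-1)A/\alpha_i$. Hence the common values of $\Delta$ and
$\Delta^\ast$ are prime to $AA^\ast$ and form an arithmetic progression with difference
$2\,{\rm lcm}(A,A^\ast)$. If $n$ is odd, then $A$ is even, and by Dirichlet's theorem the
progression contains an odd prime. If $n$ is even, then all orders are odd and $\Delta$ is even. We
then apply Dirichlet's theorem to $\Delta/2$.
\end{proof}

For example, $\{6;\}$ is dual to $\{0;2,3,16\}$, with $\Delta=10$. So the cone over a canonical curve
of genus 6 is dual to a triangle singularity.

\section{Extremal elliptic K3 surfaces}
Let $\sigma$ and $\sigma^\ast$ be weakly dual. Let $W$ be the primitive hull of $R\oplus R^\ast$ in
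$L$. It is negative definite of rank 18. Its orthogonal complement $T$ is positive definite, and
$\eta,\eta^\ast$ is an orthogonal basis of $T\otimes\QQ$. The unique member of a chain of order 2
will be called a {\em single root}.

\begin{lemma}\label{Lemma2}
An irreducible component of the root system of $W$ is either the root system of one chain or of
type $D_{2m}$, $m\ge2$. In the second case it is spanned over $\QQ$ by $m$ single roots of $R$ and
$m$ single roots of $R^\ast$.
\end{lemma}

\begin{proof}
Let $\delta$ be a root of $W$ which lies neither in $R$ nor in $R^\ast$. Write
$\delta=\lambda+\lambda^\ast$ with $\lambda\in R\otimes\QQ$ and $\lambda^\ast\in R^\ast\otimes\QQ$. By
(\ref{noroots}) both summands are non-zero. Since $\lambda^\ast$ is orthogonal to $S$, we have
$\lambda\in S^\vee$. Thus $\lambda=\sum\lambda_i$ with $\lambda_i\in R_i^\vee$ and
$\sum c\cdot\lambda_i\in\ZZ$.

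The product with $c$ is an isomorphism $R_i^\vee/R_i\to\frac1{\alpha_i}\ZZ/\ZZ$. Hence the number of
indices with $\lambda_i\notin R_i$ is not equal to 1. For such an index
$-\lambda_i^2\ge1-1/\alpha_i\ge1/2$. If there is no such index, then $-\lambda^2\ge2$. Therefore
$-\lambda^2\ge1$, with equality only if $\lambda=(\pm e\pm e')/2$ for two distinct single roots $e$,
$e'$. The same applies to $\lambda^\ast$. As $\delta^2=-2$, we get
\begin{equation}\label{mixed}
\delta=\tfrac12(\pm e\pm e'\pm f\pm f')
\end{equation}
with single roots $e,e'$ of $R$ and $f,f'$ of $R^\ast$.

Let $\Psi$ be a component containing a root (\ref{mixed}). It has an orthogonal basis consisting of
$m$ single roots of $R$ and $m^\ast$ single roots of $R^\ast$. The Weyl group is transitive on $\Psi$,
so all these basis vectors occur in the same number of roots (\ref{mixed}). Each such root involves
two basis vectors from either side. Hence $m=m^\ast$. The Weyl group contains $-1$ and the rank is
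even, so $\Psi$ is of type $D_{2m}$ or $E_8$.

Suppose that it is of type $E_8$. Then it contains 224 roots (\ref{mixed}). All choices of signs
occur, so their supports are 14 quadruples of basis vectors. Since products of roots are integers,
two different quadruples have at most two elements in common. Therefore the quadruples contain
$56=\binom83$ different triples, that is, all triples. But none of them contains three roots of
$R$. This is a contradiction.
\end{proof}

Elliptic surfaces are assumed to have a section. The next lemma is well known (cf.\ \cite{SZ}); we
include the short proof. For Kodaira's table of singular fibres see \cite{M}.

\begin{lemma}\label{Lemma3}
Let $Z$ be an extremal elliptic K3 surface whose reducible fibres have root systems of type $A$ or
$D$. Then its singular fibres are $a$ fibres of types $I_k$ and $b$ fibres of types $I_k^\ast$, all
with $k\ge1$, and $a+2b=6$.
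\end{lemma}

\begin{proof}
Let there be in addition $b_0$, $t_2$, $t_3$, $t_4$ fibres of types $I_0^\ast$, $II$, $III$, $IV$, and
let $u$ be the sum of these four numbers. The Euler number of a singular fibre exceeds the rank of
its root system by 1 for $I_k$ and by 2 otherwise. Thus
$$a+2b+2u=24-18=6 .$$
The $j$-invariant is not constant, for otherwise there would be just three singular fibres, each of
Euler number at most 6. It has $a+b$ poles and degree
$$d=24-6(b+b_0)-2t_2-3t_3-4t_4 .$$
The multiplicity of a zero of $j$ is congruent to 1 modulo 3 at a fibre $II$, to 2 at a fibre $IV$,
and to 0 elsewhere. So $j$ has at most $(d+2t_2+t_4)/3$ zeros. Likewise $j-1728$ has at most
$(d+t_3)/2$ zeros. By the Riemann-Hurwitz formula there are at least $d+2$ points over
$\{0,1728,\infty\}$. Substituting the value of $d$ gives $a+2b+u\ge6$. Hence $u=0$.
\end{proof}

\begin{theorem}\label{Thm1}
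Let $\sigma$ and $\sigma^\ast$ be weakly dual. Then there is an extremal elliptic K3 surface with
transcendental lattice $T$ and singular fibres
$$I_{k_1},\ldots,I_{k_a},\ I^\ast_{2m_1-4},\ldots,I^\ast_{2m_b-4},\qquad k_i\ge1,\quad m_j\ge3,\quad a+2b=6,$$
with the following property. The orders of $\sigma$ are $m_1+\ldots+m_b$ copies of $2$ and some of
the $k_i\ge2$. The orders of $\sigma^\ast$ are $m_1+\ldots+m_b$ copies of $2$ and the remaining
$k_i\ge2$.
\end{theorem}

\begin{proof}
Let $Z$ be a K3 surface with period in $T\otimes\CC\subset(U\oplus L)\otimes\CC$. Its Picard lattice
is $U\oplus W$. After a change of sign and reflections, $U$ is spanned by a fibre and a section of
an elliptic fibration. The reducible fibres correspond to the components of the root system of $W$.
This system has rank 18, so $Z$ is extremal. Now apply Lemmas~\ref{Lemma2} and \ref{Lemma3}.
\end{proof}

Miranda and Persson \cite{MP} showed that exactly 112 sextuples $[k_1,\ldots,k_6]$ occur for
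elliptic K3 surfaces with singular fibres $I_{k_1},\ldots,I_{k_6}$. They are the cusp widths of the
torsion-free subgroups of ${\rm PSL}(2,\ZZ)$ of index 24 and genus zero.

\begin{corollary}\label{Cor1}
Let $\sigma$ and $\sigma^\ast$ be weakly dual, and let at most two orders of $\sigma$ be equal to
$2$. Then $r+r^\ast\le6$, and the orders of $\sigma$ and $\sigma^\ast$, filled up with ones, form one
of the $112$ sextuples.
\end{corollary}

In particular, the Dolgachev and Gabrielov numbers of an exceptional unimodal singularity are the
cusp widths of such a subgroup, and their sum is its index.

We now recover the dual pairs from the surfaces. Let $Z$ be an extremal elliptic K3 surface.
Identify $L$ with the orthogonal complement of fibre and section in $H_2(Z)$. Let $T\subset L$ be
the transcendental lattice and $W$ its complement. Note that $R$ and $w$ depend only on the orders.

\begin{definition}
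Fix two lists of orders with $n+n^\ast=18$. A {\em splitting} of $Z$ is an orientation of $T$ together
with an embedding $R\oplus R^\ast\subset W$ under which both $R$ and $R^\ast$ are primitive.
\end{definition}

There are finitely many pairs $(W,T)$; they are tabulated in \cite{SZ}. Each has finitely many
splittings, because $W$ is definite. Given a splitting, let $P$ and $P^\ast$ be the orthogonal
projections to $T\otimes\QQ$ of the sublattices $(R^\ast)^\perp$ and $R^\perp$ of $L$ respectively.

\begin{lemma}\label{Lemma4}
The lattice $P^\ast$ is the dual lattice of $P$.
\end{lemma}

\begin{proof}
For $x\in(R^\ast)^\perp$ and $y\in R^\perp$, the integer $x\cdot y$ is the product of the projections.
So $P^\ast\subset P^\vee$. Conversely, a vector $\xi\in P^\vee$ defines an integral linear form on
$(R^\ast)^\perp$ which vanishes on $R$. Since $(R^\ast)^\perp$ is primitive in the unimodular lattice
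$L$, this form is the product with some $y\in L$. Then $y$ lies in $R^\perp$ and projects to $\xi$.
\end{proof}

Let $\det$ denote the determinant with respect to an oriented basis of $P$. By
Lemma~\ref{Lemma4}, the formula $Jx\cdot y=\det(x,y)$ defines an isomorphism of groups
$J:P\to P^\ast$. It satisfies $Jx\cdot x=0$.

\begin{theorem}\label{Thm2}
The signatures $\sigma$ and $\sigma^\ast$ are dual if and only if there are a surface as in
Theorem~\ref{Thm1}, a splitting of it with the given orders, and a primitive vector $\xi\in P$
such that
\begin{equation}\label{cong}
\xi-w\in L,\qquad J\xi-w^\ast\in L
\end{equation}
and
\begin{equation}\label{genera}
2g-2=\xi^2-\sum_i\Bigl(1-\frac1{\alpha_i}\Bigr),\qquad
2g^\ast-2=(J\xi)^2-\sum_j\Bigl(1-\frac1{\alpha^\ast_j}\Bigr).
\end{equation}
\end{theorem}

\begin{proof}
Let $\sigma$ and $\sigma^\ast$ be dual and take the surface of Theorem~\ref{Thm1}. The lattice $R$ is
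primitive in $S$, hence in $L$, and so is $R^\ast$. The vector $\eta$ is the projection of $c$ and
therefore lies in $P$. If $x\in(R^\ast)^\perp$ projects to a rational multiple of $\eta$, then
$x\in L\cap(S\otimes\QQ)=S$, so the multiple is an integral one. Thus $\eta$ is primitive in $P$. In
the same way $\eta^\ast$ is primitive in $P^\ast$. Since $\eta^\ast$ is orthogonal to $\eta$, it equals
$J\eta$ for one of the two orientations. Then $\xi=\eta$ satisfies (\ref{cong}) and (\ref{genera}).

Conversely, put $c:=\xi-w$ and $c^\ast:=J\xi-w^\ast$. By (\ref{cong}) and (\ref{genera}),
$\ZZ c+R$ and $\ZZ c^\ast+R^\ast$ are sublattices of $L$ isometric to $S$ and $S^\ast$. They are
orthogonal and their ranks add up to 20. It remains to see that they are primitive. Let
$x\in L$ lie in the rational span of $c$ and $R$. Its projection lies in $P\cap\QQ\xi=\ZZ\xi$. So for
some integer $k$ we have $x-kc\in L\cap(R\otimes\QQ)=R$. The argument for $c^\ast$ is the same, as
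$J\xi$ is primitive in $P^\ast$.
\end{proof}

The solutions of (\ref{cong}), if there are any, form a coset of the sublattice $T\cap J^{-1}T$ of
finite index in $P$. For each of them (\ref{genera}) defines integers $g$ and $g^\ast$, since $L$ is
even. These are non-negative with finitely many exceptions.

\begin{corollary}\label{Cor2}
Suppose that two lists of orders occur in some dual pair. Then the number of dual pairs with these
orders and $\Delta\le x$ lies, for large $x$, between two positive constant multiples of
$x/\sqrt{\log x}$. The same is true of the number of all dual pairs with $\Delta\le x$.
\end{corollary}

\begin{proof}
A dual pair with given orders is determined by $\chi=\Delta/A$. By Theorem~\ref{Thm2} this is a value
of one of finitely many positive definite rational binary forms. By Bernays' theorem \cite{Ber},
such a form takes $O(x/\sqrt{\log x})$ values up to $x$. This gives the upper bound.

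Let $\Delta_0$ be the discriminant of the given pair and $N$ a high power of $2AA^\ast\Delta_0$. Let
$\cal M$ be the set of positive integers $m$ prime to $N$ such that $-AA^\ast$ is a square modulo
every prime factor of $m$. Let $m\in\cal M$ and $m\equiv1$ modulo $N$. Raising $g$ by 1 raises
$\Delta$ by $2A$, so we can choose the genera such that $\Delta=\Delta^\ast=m\Delta_0$. We check
$q^\ast\cong-q$ at each prime $p$.

If $p\,|\,N$, the new Gram matrices are congruent to the old ones modulo a high power of $p$. Hence
the lattices over $\ZZ_p$ have not changed. If $p\,|\,m$, then $S\otimes\ZZ_p$ is the orthogonal sum
of the unimodular lattice $R\otimes\ZZ_p$ and $\ZZ_p\eta$, and similarly for $S^\ast$. The numbers
$\eta^2=\Delta/A$ and $-(\eta^\ast)^2=-\Delta/A^\ast$ differ by the square of a $p$-adic unit. So the new
pair is dual.

The primes in $\cal M$ are those in one half of the reduced residue classes modulo $N$. By Landau's
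theorem \cite{La}, the counting function of $\cal M$ is therefore asymptotic to a positive multiple
of $x/\sqrt{\log x}$. Every element of $\cal M$ becomes congruent to 1 after multiplication by a
member of a fixed finite subset of $\cal M$. This gives the lower bound. The last assertion follows
because $n+n^\ast=18$ leaves finitely many lists of orders.
\end{proof}

Thus each of Arnold's pairs begins an infinite series. For instance, $\{g;2,3,7\}$ has a cyclic
discriminant group of order $84g+1$. It is self-dual if and only if all prime factors of $84g+1$ are
congruent to 1 modulo 4. The case $g=0$ is the singularity $E_{12}$.

\section{Strange duality in genus zero}
We write $2^k$ for $k$ orders equal to 2.

\begin{theorem}\label{Thm3}
There are exactly $18$ unordered dual pairs with $g=g^\ast=0$: the ten pairs of Arnold's strange
duality and the eight pairs of Table~\ref{Tab1}.
\end{theorem}

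\begin{table}[h]\caption{Dual pairs of genus zero besides Arnold's}\label{Tab1}
$$\begin{array}{|c|c|c|}\hline
\sigma&\Delta&{\rm Dual}\\ \hline
0;2^4,3&32&0;2^3,10\\ \hline
0;2^3,7&20&0;2^3,7\\
0;2^4,6&80&0;2^4,6\\
0;2^3,3,5&116&0;2^3,3,5\\
0;2^5,5&208&0;2^5,5\\
0;2^4,3,4&272&0;2^4,3,4\\
0;2^7,3&832&0;2^7,3\\
0;2^9&1280&0;2^9\\ \hline
\end{array}$$
\end{table}

\begin{proof}
Since $\chi>0$, we have $r,r^\ast\ge3$. Suppose first that $b=0$ in Theorem~\ref{Thm1}. Then
$r=r^\ast=3$ and the six orders add up to 24. We may assume that those of $\sigma$ add up to at most
12. The six triples with sum 12 and $\chi>0$ have the distinct discriminants $1,4,5,9,13,16$. They
give Arnold's self-dual singularities. The triples with smaller sum are $(3,3,4)$, $(2,4,5)$,
$(3,3,5)$, $(3,4,4)$, with $\Delta=3,2,6,8$. The only triples with the complementary sums and the same
discriminants are $(2,3,9)$, $(2,3,8)$, $(2,4,7)$, $(2,5,6)$. These are Arnold's other four pairs.

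Now let $b\ge1$. Then both signatures have the form $\{0;2^3,\beta_1,\ldots,\beta_s\}$. Put
$\ell:=\sum(\beta_i-1)$ and $B:=\prod\beta_i$. Then $\ell,\ell^\ast\ge2$, $\ell+\ell^\ast=12$, and
$$\Delta/4=B\Bigl(2s-1-\sum_i\frac2{\beta_i}\Bigr)\ge(s-1)B .$$
Table~\ref{Tab2} gives all values for $\ell\le6$. For $\ell\ge7$, the inequality shows that every
omitted value is greater than all values in the row $12-\ell$.

\begin{table}[h]\caption{The values of $\Delta/4$}\label{Tab2}
$$\begin{array}{|c|l|}\hline
\ell&(\beta_1,\ldots,\beta_s):\Delta/4\\ \hline
2&(3):1,\ \ (2,2):4\\ \hline
3&(4):2,\ \ (2,3):8,\ \ (2^3):16\\ \hline
4&(5):3,\ \ (2,4):12,\ \ (3,3):15,\ \ (2,2,3):28,\ \ (2^4):48\\ \hline
5&(6):4,\ \ (2,5):16,\ \ (3,4):22,\ \ (2,2,4):40,\ \ (2,3,3):48,\\
 &(2^3,3):80,\ \ (2^5):128\\ \hline
6&(7):5,\ \ (2,6):20,\ \ (3,5):29,\ \ (4,4):32,\ \ (2,2,5):52,\\
 &(2,3,4):68,\ \ (3,3,3):81,\ \ (2^3,4):112,\ \ (2,2,3,3):132,\\
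 &(2^4,3):208,\ \ (2^6):320\\ \hline
7&(8):6,\ \ (2,7):24,\ \ (3,6):36,\ \ (4,5):42,\ \ (2,2,6):64,\\
 &(2,3,5):88,\ \ (2,4,4):96,\ \ (3,3,4):114,\ \ (2^3,5):144\\ \hline
8&(9):7,\ \ (2,8):28,\ \ (3,7):43,\ \ (4,6):52,\ \ (5,5):55\\ \hline
9&(10):8\\ \hline
10&(11):9\\ \hline
\end{array}$$
\end{table}

The equation $\Delta=\Delta^\ast$ leaves two pairs of different signatures, with $\Delta=32$ and
$\Delta=112$, and the eleven signatures with $\ell=6$, each paired with itself. We compare the
discriminant forms by Lemma~\ref{Lemma1}, numbering the chains by increasing order.

If there are $k$ single roots, the half-sums of an even number of them form a subgroup $G$ of
$S^\vee/S$ of order $2^{k-1}$. On $G$ the form $q$ has integral values, so $q=-q$ there. The first three
single roots give a non-degenerate subgroup $V\subset G$ of order 4, whose non-zero elements have
$q=1$. It is an orthogonal summand, and it is orthogonal to $v_i$ for $i\ge4$.

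{\em The case $\Delta=32$.} For $\{0;2^4,3\}$ we have $v_4^2=-1/8$. For $\{0;2^3,10\}$ we have
$v_4^2=-7/8$, and hence $q(3v_4)=1/8$. In both cases the group is $V\oplus\langle v_4\rangle$. So the
signatures are dual.

{\em The case $\Delta=112$.} For $\{0;2^5,3\}$ the 2-part is $G$. For $\{0;2^4,8\}$ the 2-part contains
$7v_4$, of square $-21/2$. So the signatures are not dual.

{\em The cases $\Delta=20$, $116$, $208$, $832$, $1280$.} The 2-part is $G$. The odd part is $\ZZ/p$
with $p=5$, $13$, or $29$, and $-1$ is a square modulo $p$. Hence $q\cong-q$.

{\em The case $\Delta=80$.} The odd part is $\ZZ/5$. The 2-part is generated by the $5v_i$. Their
squares are $-5$ and $-20$, and their mutual products are $15/2$ and $5/2$. So $q$ is integral on the
2-part, and $q\cong-q$.

{\em The case $\Delta=272$.} The odd part is $\ZZ/17$. The complement of $V$ in the 2-part has order 4
and contains $x=17v_4$ and $y=17v_6$. We find $q(x)=1/2$, $q(y)=0$, and $q(x+y)=-1/2$. Therefore the
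complement is $\{0,x,y,x+y\}\cong(\ZZ/2)^2$, and the exchange of $x$ and $x+y$ changes the sign of $q$.
Hence $q\cong-q$.

{\em The case $\Delta=128$.} The group has exponent 16 and $v_4^2=-11/16$. So it is the orthogonal sum
$V\oplus\langle v_4\rangle\oplus\ZZ/2$. Every value of $q$ with denominator 16 has a numerator congruent
to 5 modulo 8. Hence $q\not\cong-q$.

{\em The cases $\Delta=324$, $448$, $528$.} In the first case $v_4^2=-16/27$ and the 3-part is
$\ZZ/27\oplus\ZZ/3$. In the other two the 7-part is $\ZZ/7$ and the 11-part is $\ZZ/11$ respectively.
Each of these $p$-parts has a single cyclic factor of maximal order. So the values with maximal
denominator have numerators in a single square class modulo $p$. As $-1$ is not a square modulo $p$,
we get $q\not\cong-q$.
\end{proof}

\begin{remark}
The surface belonging to the first pair of Table~\ref{Tab1} has the fibres $I_1$, $I_2$, $I_3$,
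$I_{10}$, $I_2^\ast$. The additional pairs of Ebeling and Wall \cite{EW} are of a different nature. For
them the ranks of $S$ and $S^\ast$ add up to 18 or 19 instead of 20.
\end{remark}

\section{Realization of mirror families}
There are 31 signatures of Fuchsian hypersurface singularities (see \cite[Tables 1, 2]{E1}). The 17
which do not belong to exceptional unimodal singularities are listed in Table~\ref{Tab3}.

\begin{table}[h]\caption{Fuchsian hypersurface singularities and their duals}\label{Tab3}
$$\begin{array}{|c|c|c|c||c|c|c|c|}\hline
\sigma&n&\Delta&{\rm Dual}&\sigma&n&\Delta&{\rm Dual}\\ \hline
0;2^3,3&5&4&-&1;2&1&1&-\\
0;2^3,4&6&8&-&1;3&2&2&-\\
0;2^3,5&7&12&-&1;4&3&3&-\\
0;2,2,3,3&6&12&1;13&1;2,2&2&4&-\\
0;2,2,3,4&7&20&-&1;2,3&3&7&0;2,3,13\\
0;2,3,3,3&7&27&-&1;2^3&3&12&-\\
0;2^5&5&16&-&2;&0&2&-\\
0;2^4,3&6&32&0;2^3,10&2;2&1&5&-\\
&&&&3;&0&4&-\\ \hline
\end{array}$$
\end{table}

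\begin{corollary}\label{Cor3}
A Fuchsian hypersurface singularity has a dual if and only if it is one of the $14$ exceptional
unimodal singularities or has one of the signatures $\{0;2,2,3,3\}$, $\{0;2^4,3\}$, $\{1;2,3\}$. In these
three cases the dual is unique and is given in Table~\ref{Tab3}.
\end{corollary}

\begin{proof}
Let $\sigma$ be a signature of Table~\ref{Tab3} and $\sigma^\ast$ a dual. Suppose that $g^\ast\ge1$. Then
either $\sigma^\ast=\{1;n^\ast+1\}$ and $\Delta=n^\ast$, or $\Delta\ge3n^\ast-2$. Indeed, for $r^\ast=1$ we have
$\Delta=(2g^\ast-2)(n^\ast+1)+n^\ast$. For $r^\ast\ge2$ we have $A^\ast\ge2n^\ast$, and we use
$\Delta\ge2A^\ast-n^\ast-2$ if $r^\ast=2$ and $\chi^\ast\ge3/2$ if $r^\ast\ge3$. As $n^\ast=18-n$, only the
pair $\{0;2,2,3,3\}$, $\{1;13\}$ remains. Here $(v_1+v_3)^2=11/12$ and $(v_1^\ast)^2=-11/12$, so this pair
is dual.

The case $g=g^\ast=0$ is covered by Theorem~\ref{Thm3}. Let $g\ge1$ and $g^\ast=0$. Then $n^\ast\ge15$
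and $\Delta\le12$. Unless $\sigma^\ast=\{0;2,3,n^\ast-2\}$, we have $\chi^\ast\ge1/6$ and $A^\ast\ge96$, which
is impossible. Hence $\Delta=n^\ast-8=10-n$. This holds only for $\{1;2,3\}$, which is dual to
$\{0;2,3,13\}$ by Proposition~\ref{Prop2}.
\end{proof}

\begin{remark}
For the last pair, Saito's duality is realized as well. The Coxeter element $c_\infty$ of
\cite[Proposition~1]{E1} is an isometry of $U\oplus S(\{1;2,3\})$ with characteristic polynomial
$\Phi_7=(1-t^7)/(1-t)$. It acts trivially on the discriminant group $\ZZ/7$, so it extends by the
identity on $S^\ast$ to the K3 lattice. Take as period an eigenvector whose real and imaginary parts
span a positive definite plane. By the Torelli theorem we get a K3 surface with Picard lattice
$S^\ast$ and an automorphism of order 7.

The automorphism fixes three points of the rational curve $C^\ast$, hence all of them. Its action on the
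ring $\cal R$ of Proposition~\ref{Prop1} can therefore be normalized to be trivial modulo the
smoothing parameter. The ring of invariants defines a smoothing of $\{0;2,3,13\}$ whose monodromy
generates the same group as $c_\infty$. Its characteristic polynomial is $\Phi_7$. Up to the factor
$(1-t)^{2g}$ which also occurs in \cite{E1}, this is the Saito dual of the characteristic polynomial
$(1-t^7)^3/(1-t)$ of the hypersurface singularity.
\end{remark}

The partners found in \cite{E2} are not Fuchsian. They are weighted hyperplane sections of cones over
K3 surfaces with rational double points. The following notion covers any family of such surfaces,
polarized by the primitive hull of the hyperplane class and the exceptional curves. It also covers
the lattices $M$ of Section~1.

\begin{definition}
A lattice of type $(1,k)$ is {\em conical} if it contains a negative definite root lattice of rank
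$k$.
\end{definition}

\begin{theorem}\label{Thm4}
Fix the orders $\alpha_1,\ldots,\alpha_r$. The number of $g\le x$ for which $S(\sigma)$ has an embedding
in $L$ with conical orthogonal complement is $O(x/\sqrt{\log x})$. In particular, for almost all $g$
the mirror lattice of the polarized K3 surfaces of genus $g$ is not conical. This is the case, for
example, for $g=10560$.
\end{theorem}

\begin{proof}
Let $R'$ be a negative definite root lattice of rank $18-n$ in the complement of $S$. Let $T$ be the
complement of $R\oplus R'$ in $L$. It is positive definite of rank 2, and $\det T$ divides the
determinant of a root lattice of rank 18. So there are finitely many possibilities for $T$. The vector
$\eta$ is the projection of $c$ to $T\otimes\QQ$ and hence lies in $T^\vee$. Since $\eta^2=\chi$
determines $g$, the bound follows from Bernays' theorem.

Let $r=0$ and $g=p+1$ with the prime $p=10559$. We have $p\equiv7$ modulo 8. Modulo
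$3,5,7,11,13,17,19$ the number $-p$ is congruent to the squares $1,1,4,1,10,15,5$. By quadratic
reciprocity all primes up to 19 are squares modulo $p$, while $-1$ is not. Only these primes can divide
$\det T$. Hence $T$ is anisotropic modulo $p$, and the square of any non-zero vector of $T^\vee$ has even
$p$-adic valuation. This contradicts $\eta^2=2p$.
\end{proof}

The bound cannot be improved whenever the orders occur in a dual pair, by Corollary~\ref{Cor2}. This
includes the case $r=0$.

\end{document}
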